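\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\def\e{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dive{\operatorname{div}}
\def\real{\mathbb{R}}
\def\tens{\real^{3\times 3}_{\mathrm{sym}}}
\def\bA{\mathbf{A}}
\def\BB{\mathbf{B}}
\def\Bcal{\mathcal{B}}
\def\Ecal{\mathcal{E}}
\def\Kcal{\mathcal{K}}
\def\Rcal{\mathcal{R}}
\def\nas{\nabla_s}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Solvability of a thermomechanical porous media flow problem at the critical growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balance laws for non-isothermal unsaturated flow in a viscoelastoplastic porous solid, with plastic and capillary hysteresis, are known to be globally solvable in three dimensions if the heat conductivity $\kappa$ lies between two suitable superlinear powers of the temperature. We prove that the lower bound $\kappa(\theta)\ge\kappa_0(1+\theta)^{1/5}$ is sufficient, for the same data and with no loss of regularity. The exponent $1/5$ is critical with respect to the kinetic energy.
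\end{abstract}

\section*{Introduction}

A deformable, partially saturated porous body dissipates energy by viscosity, by Darcy friction, and by hysteresis in the skeleton and in the pores. This energy heats the body, and thermal expansion turns part of the heat back into motion. Albers and Krej\v c\'{\i} \cite{ak} derived a model for this process and solved its isothermal version. For the full three-dimensional system, Albers, Krej\v c\'{\i}, and Rocca \cite{akr} proved global existence provided that, for large temperatures $\theta$, the heat conductivity satisfies
\begin{equation}\label{old}
c\,\theta^{1+a}\le\kappa(\theta)\le C\,\theta^{1+b},\qquad 0<a<b<\tfrac{27}{5}+\tfrac{12}{5}a. \tag{$*$}
\end{equation}
The superlinear growth condition comes from \cite{fpr,rr}. Two-sided superlinear bounds are also assumed in the later extensions of the model to freezing and melting \cite{krs,gk}, where inertia is neglected.

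The difficulty is already present in Kelvin--Voigt thermoviscoelasticity, which is the principal part of the system. Multidimensional results for large data typically rely on growth conditions for the material coefficients, see \cite{rou1,rou2,pz}. For constant coefficients, Winkler \cite{win} has recently constructed generalized solutions, for which the heat equation is replaced by a family of inequalities and a defect measure is allowed.

We replace \eqref{old} by the single condition
$$
\kappa(\theta)\ge\kappa_0(1+\theta)^{1/5}.
$$
The data are those of \cite{akr}, of arbitrary size. The solution has all the regularity obtained there, and its heat flux is in addition square integrable. We also allow the slope of the non-hysteretic part of the pressure-saturation law to decay at any polynomial rate. The exponent $1/5$ is the one for which the kinetic energy is scale invariant, as explained in Section~\ref{mai}. We do not settle the supercritical range, which contains the case of constant $\kappa$, and we do not claim that solvability fails there.

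The proof has two parts. Let $y(t)$ be the total rate of viscous dissipation. We first show that the higher order norms of the solution are controlled by $\int y^2\dd t$, much as for the planar Navier--Stokes equations. A bound for $\int y\dd t$ would now suffice. The energy balance does not give such a bound, since the same energy might be dissipated and converted back into work many times. In the second part we show that every short burst of dissipation increases the thermal energy by a fixed amount, and that the thermal energy cannot decrease quickly. Hence the number of bursts is bounded.

The main new tool is a lower bound for the heat flux through each isotherm during a burst (Proposition~\ref{pflux}). It is combined with an entropy inequality with a time dependent temperature threshold (Proposition~\ref{pent}). The latter builds on testing by negative powers of $\theta$ as in \cite{daf,fpr,akr}, and on controlling the thermal expansion term by the kinetic energy alone, as in the logarithmic entropy estimate of \cite{win}. Counting concentration events by their energy cost is a familiar principle in critical problems, see \cite{str}.

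Sections~\ref{mod} and~\ref{hys} describe the model and its hysteresis operators. The existence theorem is stated in Section~\ref{mai}. In Section~\ref{reg} we obtain approximate solutions from the theorem of \cite{akr}. Section~\ref{prf} contains the uniform estimates and the passage to the limit.

\section{The model}\label{mod}

The body occupies a bounded domain $\Omega\subset\real^3$. The unknowns are the displacement $u$, the capillary pressure $p$, and the absolute temperature $\theta$. With $\nas$ denoting the symmetric gradient, the balance laws of \cite{ak,akr} for momentum, mass, and energy are
\begin{align}
\rho_Su_{tt}&=\dive(\BB\nas u_t+P[\nas u])+\nabla p-\beta\nabla\theta+g,\label{s1}\\
G[p]_t&=\dive u_t+\dive(\mu(p)\nabla p),\label{s2}\\
c_0\theta_t&=\dive(\kappa(\theta)\nabla\theta)+H+F-\beta\theta\dive u_t.\label{s3}
\end{align}
The nonnegative heat sources are
\begin{equation}\label{HF}
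H=\BB\nas u_t:\nas u_t,\qquad F=\|D_P[\nas u]_t\|_*+|D_G[p]_t|+\mu(p)|\nabla p|^2.
\end{equation}
Here $\rho_S$ is the density of the solid, $\BB$ the viscosity tensor, $\beta$ the thermal expansion coefficient, $c_0$ the specific heat, and $g$ a volume force. The constant liquid density has been absorbed into the permeability $\mu$. The operators $P,G,D_P,D_G$ are defined in the next section. The initial and boundary conditions are
\begin{gather}
u(0)=u^0,\quad u_t(0)=u^1,\quad p(0)=p^0,\quad\theta(0)=\theta^0\quad\text{in }\Omega,\label{ini}\\
u=0,\quad\mu(p)\nabla p\cdot\mathbf n=\gamma_p(p^*-p),\quad\kappa(\theta)\nabla\theta\cdot\mathbf n=\gamma_\theta(\theta^*-\theta)\quad\text{on }\partial\Omega.\label{bou}
\end{gather}

\section{Hysteresis operators}\label{hys}

The material of this section is known, see \cite[Chapters I, II]{book} and \cite[Section 2]{akr}.

\subsection{The operator $P$}

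Let $\bA^e,\bA^p$ be constant symmetric positive definite fourth order tensors. Let $Z=Z_0\oplus\real\mathbf 1\subset\tens$, where $Z_0$ is a bounded closed convex neighborhood of $0$ in the space of deviators. For $\e\in W^{1,1}(0,T;\tens)$, the plastic stress $\sigma^p$ is the unique solution of
$$
\sigma^p\in Z,\qquad(\e_t-(\bA^p)^{-1}\sigma^p_t):(\sigma^p-\tilde\sigma)\ge0\quad\forall\tilde\sigma\in Z,
$$
such that $\sigma^p(0)$ is the projection of $\bA^p\e(0)$ onto $Z$ in the scalar product given by $(\bA^p)^{-1}$. We set
$$
P[\e]=\bA^e\e+\sigma^p,\quad V_P[\e]=\tfrac12\bA^e\e:\e+\tfrac12(\bA^p)^{-1}\sigma^p:\sigma^p,\quad D_P[\e]=\e-(\bA^p)^{-1}\sigma^p,
$$
and denote by $\|\cdot\|_*$ the Minkowski functional of the polar set of $Z$.

\begin{proposition}\label{pP}
For $\e,\tilde\e\in W^{1,1}(0,T;\tens)$ we have
\begin{gather}
P[\e]:\e_t-V_P[\e]_t=\|D_P[\e]_t\|_*\le C|\e_t|\quad\text{a.\,e.},\label{P1}\\
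|P[\e](t)-P[\tilde\e](t)|\le C\Big(|\e(0)-\tilde\e(0)|+\int_0^t|\e_t-\tilde\e_t|\dd\tau\Big).\label{P2}
\end{gather}
\end{proposition}

\subsection{The operator $G$}

Fix $K>0$ and an initial memory $\lambda_{-1}$, that is, a $1$-Lipschitz function on $[0,\infty)$ which vanishes on $[K,\infty)$. For $p\in W^{1,1}(0,T)$ and $r>0$, the play $\xi_r$ is defined by
$$
|p-\xi_r|\le r,\qquad(\xi_r)_t(p-\xi_r-z)\ge0\quad\forall z\in[-r,r],
$$
with $\xi_r(0)=\max\{p(0)-r,\min\{\lambda_{-1}(r),p(0)+r\}\}$. We set
\begin{gather*}
G[p]=f(p)+\int_0^\infty\!\!\int_0^{\xi_r}\rho(r,z)\dd z\dd r,\qquad D_G[p]=\int_0^\infty\!\!\int_0^{\xi_r}r\rho(r,z)\dd z\dd r,\\
V_G[p]=\int_0^pzf'(z)\dd z+\int_0^\infty\!\!\int_0^{\xi_r}z\rho(r,z)\dd z\dd r.
\end{gather*}

\begin{hypothesis}\label{h2}
The Preisach density $\rho\in L^1((0,\infty)\times\real)$ satisfies $0\le\rho(r,z)\le\rho^*(r)$ a.\,e. for some $\rho^*\in L^1(0,\infty)$.
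\end{hypothesis}

The play is $1$-Lipschitz in $C[0,T]$. It satisfies $(\xi_r)_tp_t=(\xi_r)_t^2$ and $(\xi_r)_t(p-\xi_r)=r|(\xi_r)_t|$, and $\xi_r(t)=0$ for $r\ge\max\{K,\max_{[0,t]}|p|\}$. Moreover, $|\xi_r(0)|\le K$ if $|p(0)|\le K$. Integration with respect to $r$ gives the following properties.

\begin{proposition}\label{pG}
Let Hypothesis~\ref{h2} hold, and let $f\in C^1(\real)$, $0\le f'\le f_3$. Then $G$ and $V_G$ are Lipschitz continuous on bounded subsets of $C[0,T]$. If $p\in W^{1,1}(0,T)$ and $|p(0)|\le K$, then $V_G[p]\ge0$, $V_G[p](0)\le C$, and almost everywhere
\begin{gather}
G[p]_tp-V_G[p]_t=|D_G[p]_t|\le\max\{K,\max_{[0,t]}|p|\}\,|G[p]_t|,\label{G1}\\
f'(p)p_t^2+|G[p]_t|^2\le C\,G[p]_tp_t,\label{G2}
\end{gather}
where $C$ depends on $f$ only through $f_3$. If $h$ is continuous, nondecreasing, and zero on $[-K,K]$, then
\begin{equation}\label{G3}
\int_0^tG[p]_t\,h(p)\dd\tau\ge\int_0^{p(t)}f'(z)h(z)\dd z.
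\end{equation}
\end{proposition}

\section{Main results}\label{mai}

Put $X=W^{1,2}(\Omega)$, $X_0=W_0^{1,2}(\Omega;\real^3)$, $Q_t=\Omega\times(0,t)$, and $M(p)=\int_0^p\mu(z)\dd z$. The variational form of the problem is
\begin{align}
&\io\big(\rho_Su_{tt}\cdot\phi+(\BB\nas u_t+P[\nas u]):\nas\phi+(p-\beta\theta)\dive\phi\big)\dd x=\io g\cdot\phi\dd x,\label{v1}\\
&\io\big((G[p]_t-\dive u_t)\psi+\mu(p)\nabla p\cdot\nabla\psi\big)\dd x=\ipo\gamma_p(p^*-p)\psi\dd S,\label{v2}\\
&c_0\langle\theta_t,\zeta\rangle+\io\kappa(\theta)\nabla\theta\cdot\nabla\zeta\dd x=\io\Rcal\zeta\dd x+\ipo\gamma_\theta(\theta^*-\theta)\zeta\dd S\label{v3}
\end{align}
for a.\,e. $t\in(0,T)$ and all $\phi\in X_0$ and $\psi,\zeta\in X$, where $\Rcal=H+F-\beta\theta\dive u_t$.

\begin{hypothesis}\label{h1}
The domain $\Omega$ is bounded and of class $C^{1,1}$. The constants $T,\rho_S,c_0,\bar\theta$ are positive, $\beta\in\real$, and $\BB\e=2\eta\e+\omega(\operatorname{tr}\e)\mathbf 1$ with $\eta,\omega>0$. Furthermore:
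\begin{itemize}
\item[{\rm(i)}] $\mu\in C^1(\real)$ and $0<\mu_0\le\mu\le\mu_1$.
\item[{\rm(ii)}] $\kappa$ is continuous on $[0,\infty)$, and $\kappa(\theta)\ge\kappa_0(1+\theta)^k$ for some $\kappa_0>0$ and $k\ge1/5$.
\item[{\rm(iii)}] $f\in C^1(\real)$, and $f_2(1+p^2)^{-\nu}\le f'(p)\le f_3$ for some $f_2,f_3>0$ and $\nu\ge1$.
\item[{\rm(iv)}] $g\in L^2(Q_T;\real^3)$. The coefficients $\gamma_p\in W^{1,\infty}(\partial\Omega)$ and $\gamma_\theta\in L^\infty(\partial\Omega)$ are nonnegative, and $\gamma_p\not\equiv0$. The functions $p^*\in W^{1,\infty}(\partial\Omega\times(0,T))$ and $\theta^*\in L^\infty(\partial\Omega\times(0,T))$ satisfy $|p^*|\le K$ and $\theta^*\ge\bar\theta$.
\item[{\rm(v)}] $u^0\in X_0\cap W^{2,2}(\Omega;\real^3)$, $u^1\in X_0$, $p^0\in X$, $|p^0|\le K$, $\theta^0\in L^\infty(\Omega)$, $\theta^0\ge\bar\theta$.
\end{itemize}
\end{hypothesis}

Only (ii) and (iii) differ from the assumptions of \cite{akr}, and both are weaker.

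\begin{theorem}\label{t1}
Under Hypotheses~\ref{h2} and~\ref{h1}, Problem \eqref{v1}--\eqref{v3}, \eqref{ini} has a solution such that $\operatorname{ess\,inf}\theta>0$ and
\begin{gather*}
u_t\in L^2(0,T;X_0\cap W^{2,2}(\Omega;\real^3)),\qquad u_{tt}\in L^2(Q_T;\real^3),\\
p\in L^\infty(Q_T),\qquad p_t\in L^2(Q_T),\qquad M(p)\in L^2(0,T;W^{2,2}(\Omega)),\\
\theta\in L^{5+3k}(Q_T),\qquad\nabla\theta,\ \kappa(\theta)\nabla\theta\in L^2(Q_T;\real^3),\qquad\theta_t\in L^2(0,T;X^*).
\end{gather*}
\end{theorem}

For $k=1+a$ this contains the main theorem of \cite{akr}, recalled as Proposition~\ref{pakr} below, and adds the endpoint values $z=8+3a$ and $q^*=2$.

To see the meaning of the exponent $1/5$, take $\kappa(\theta)=\theta^k$ with $0<k<1$, put $v=u_t$, and consider the reduced system
$$
\rho_Sv_t=\dive\BB\nas v-\beta\nabla\theta,\qquad-\dive(\theta^k\nabla\theta)=\BB\nas v:\nas v-\beta\theta\dive v.
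$$
It is invariant under $(v,\theta)\mapsto(r^\alpha v,r^{\alpha+1}\theta)(rx,r^2t)$ with $\alpha=(1+k)/(1-k)$, and the omitted term $c_0\theta_t$ is of lower order as $r\to\infty$. The kinetic energy is multiplied by $r^{2\alpha-3}$, so it is invariant exactly for $k=1/5$.

\section{Regularization}\label{reg}

We use the following result, which is \cite[Theorem 3.2]{akr} in the numbering of the arXiv version.

\begin{proposition}\label{pakr}
Let Hypotheses~\ref{h2} and~\ref{h1} hold. Assume in addition that $\kappa\in C^1(\real)$ is positive and satisfies \eqref{old} for large $\theta$, that $f$ is positive and bounded, and that $(1+p^2)f'(p)$ lies between two positive constants. Then there exist $q^*>2$ and a solution of \eqref{v1}--\eqref{v3}, \eqref{ini}, with $\zeta$ restricted to $W^{1,q^*}(\Omega)$, such that $u,p$ have the regularity stated in Theorem~\ref{t1}, $\theta\in L^z(Q_T)$ for all $z<8+3a$, $\nabla\theta\in L^2(Q_T;\real^3)$, and $\theta_t\in L^2(0,T;W^{1,q^*}(\Omega)^*)$.
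\end{proposition}

For $n\in\mathbb N$ choose $\kappa_n\in C^1(\real)$, constant on $(-\infty,0]$ and equal to $\theta^2$ for large $\theta$, such that
\begin{equation}\label{kn}
\kappa_n(\theta)\ge\tfrac12\kappa_0(1+\theta^+)^{1/5},\qquad\kappa_n\to\kappa\ \text{ locally uniformly on }[0,\infty).
\end{equation}
Put $\Kcal_n(\theta)=\int_0^\theta\kappa_n(z)\dd z$. Define $f_n$ by $f_n'=f'$ on $[-n,n]$ and $f_n'(p)=f'(\pm n)(1+n^2)/(1+p^2)$ for $\pm p>n$, with an additive constant which makes $f_n$ positive. This constant does not enter the equations, and $f_n$ satisfies Hypothesis~\ref{h1}\,(iii) with the same $f_2,f_3,\nu$.

Proposition~\ref{pakr} with $a=1$, $b=2$ gives a solution $(u_n,p_n,\theta_n)$ of the problem with $\kappa_n,f_n$. We omit the index $n$ on the solution until Subsection~\ref{lim}, and write
$$
v=u_t,\qquad m=M(p).
$$
The norms in $L^q(\Omega)$, $X$, and $W^{2,2}(\Omega)$ are denoted by $|\cdot|_q$, $\|\cdot\|_X$, and $\|\cdot\|_{2,2}$. By interpolation, $v\in C([0,T];X_0)$ and $m\in C([0,T];X)$. Thus $\nabla v$ and $\nabla p$ belong to $L^\infty(0,T;L^2)\cap L^2(0,T;L^6)$. Together with \eqref{P1}, \eqref{G1}, \eqref{G2}, and $\theta\in L^2(0,T;L^6)$, this gives
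\begin{equation}\label{R}
H,\ F,\ \Rcal\in L^2(0,T;L^{3/2}(\Omega)).
\end{equation}

\begin{lemma}\label{lreg}
We have $\Kcal_n(\theta)\in L^2(0,T;X)$ and $\theta_t\in L^2(0,T;X^*)$, and \eqref{v3} holds for all $\zeta\in X$.
\end{lemma}

\begin{proof}
Since $\theta\in L^6(Q_T)$, we have $\Kcal_n(\theta)\in L^2(Q_T)\cap L^1(0,T;W^{1,1}(\Omega))$. Let $\langle\Lambda,\zeta\rangle$ be the right hand side of \eqref{v3} plus $\io\Kcal_n(\theta)\zeta\dd x$. Then $\Lambda\in L^2(0,T;X^*)$ by \eqref{R}. For such $\Lambda$, the filtration equation
$$
c_0\langle\vartheta_t,\zeta\rangle+(\Kcal_n(\vartheta),\zeta)_X=\langle\Lambda,\zeta\rangle\quad\forall\zeta\in X,\qquad\vartheta(0)=\theta^0,
$$
has a solution with $\vartheta,\Kcal_n(\vartheta)\in L^2(0,T;X)$ and $\vartheta_t\in L^2(0,T;X^*)$. This is the classical theory of convex gradient flows in $X^*$, cf.~\cite{bre,dam}.

Let $w_j$ be the orthonormal Neumann eigenfunctions of $I-\Delta$, with eigenvalues $\lambda_j\ge1$. They are Lipschitz, hence admissible in both equations. The coefficients $d_j=\io(\theta-\vartheta)w_j\dd x$ satisfy
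$$
c_0\dot d_j+\lambda_j\io(\Kcal_n(\theta)-\Kcal_n(\vartheta))w_j\dd x=0,\qquad d_j(0)=0.
$$
Multiply by $d_j/\lambda_j$, integrate in time, and sum over $j$. By Parseval's identity, the integral of $(\Kcal_n(\theta)-\Kcal_n(\vartheta))(\theta-\vartheta)$ over $Q_T$ is nonpositive. Hence $\theta=\vartheta$.
\end{proof}

In particular, $\theta\in C([0,T];L^2(\Omega))$. We may test \eqref{v3} by Lipschitz functions of $(t,\theta)$ and use the usual chain rule for the time derivative.

\section{Proof of Theorem \ref{t1}}\label{prf}

The letters $C,c$, with or without indices, denote positive constants which may depend on the data, but not on $n$ or $t$.

\subsection{Positivity of temperature}

Testing \eqref{v3} by $-\theta^-$ gives
$$
\frac{c_0}{2}\frac{\dd}{\dd t}|\theta^-|_2^2+c|\nabla\theta^-|_2^2\le|\beta|\,|\dive v|_2\,|\theta^-|_4^2.
$$
Since $\dive v\in L^\infty(0,T;L^2(\Omega))$, interpolation and Gronwall's lemma yield $\theta\ge0$. Next, $H\ge c|\dive v|^2$ implies
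\begin{equation}\label{low}
\Rcal\ge\tfrac12H-C_0\theta^2.
\end{equation}
As in \cite{akr}, let $\underline\theta(t)$ solve $c_0\underline\theta'=-C_0\underline\theta^2$, $\underline\theta(0)=\bar\theta$. Testing by $(\underline\theta-\theta)^+$ shows that $|(\underline\theta-\theta)^+|_2$ is nonincreasing. Therefore
\begin{equation}\label{pos}
\theta\ge\underline\theta(T)>0\quad\text{a.\,e. in }Q_T.
\end{equation}

\subsection{Estimate 1}

Add \eqref{v1}--\eqref{v3} with $\phi=v$, $\psi=p$, $\zeta=1$. By \eqref{P1} and \eqref{G1},
$$
\frac{\dd}{\dd t}\io\Big(c_0\theta+\frac{\rho_S}{2}|v|^2+V_P[\nas u]+V_G[p]\Big)\dd x\le|g|_2|v|_2+C.
$$
Hence
\begin{equation}\label{en}
|\theta(t)|_1+|v(t)|_2\le C\quad\text{for all }t\in[0,T].
\end{equation}
Now use \eqref{v2} alone with $\psi=p$, and estimate $\io p\dive v\dd x\le|v|_2|\nabla p|_2$. Since $\gamma_p\not\equiv0$, we get
\begin{equation}\label{enp}
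\int_0^T\big(\|p\|_X^2+\|m\|_X^2\big)\dd t\le C.
\end{equation}
By \eqref{en}, at each time we have $\theta\le C$ on at least half of $\Omega$. We will combine this with the Poincar\'e inequality
\begin{equation}\label{poi}
\|w\|_X\le C(w_0+|\nabla w|_2)\quad\text{if }|\{|w|\le w_0\}|\ge|\Omega|/2.
\end{equation}

The quantities to be controlled are
$$
y(t)=\io H\dd x,\qquad N(t)=1+\max_{[0,t]}y+\int_0^t\big(|v_t|_2^2+\|v\|_{2,2}^2+\|\theta\|_X^2\big)\dd\tau.
$$
They are finite for each $n$. By Korn's inequality, $y$ is equivalent to $|\nabla v|_2^2$. Put $\Bcal v=-\dive\BB\nas v$. By elliptic regularity, $|\Bcal v|_2$ is equivalent to $\|v\|_{2,2}$. The function $y$ is absolutely continuous, with $y=\io\Bcal v\cdot v\dd x$ and $y'=2\io\Bcal v\cdot v_t\dd x$. Consequently, by \eqref{en},
\begin{equation}\label{yN}
\max_{[0,t]}y+\int_0^t\big(|y'|+y^2\big)\dd\tau\le C_1N(t).
\end{equation}

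\subsection{Estimate 2}

We show that the pressure and the source $F$ are of lower order. In this subsection $t\in(0,T]$ is fixed and $N=N(t)$.

\begin{lemma}\label{lp}
We have
\begin{gather}
\|p\|_{L^\infty(Q_t)}\le CN^{7/16},\label{p1}\\
\max_{[0,t]}\|m\|_X^2+\int_0^t\Big(\|m\|_{2,2}^2+\io G[p]_tp_t\dd x\Big)\dd\tau\le CN^{1/2},\label{p2}\\
\int_0^t\!\!\io\theta^{4/5}F\dd x\dd\tau\le CN^{9/10}.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{p1} we use De Giorgi's truncation method. Let $U=1+\max_{[0,t]}|v|_4$. From $|v|_4\le C|v|_2^{1/4}|\nabla v|_2^{3/4}$ we get $U\le CN^{3/8}$. For $\ell\ge K$ put
$$
A_\ell(\tau)=|\{p(\tau)>\ell\}|,\qquad B(\ell)=\int_0^tA_\ell^{1/2}\dd\tau.
$$
Test \eqref{v2} by $(p-\ell)^+$. We have $(p-p^*)(p-\ell)^+\ge((p-\ell)^+)^2$, and the term containing $v$ is at most $UA_\ell^{1/4}|\nabla(p-\ell)^+|_2$. By \eqref{G3},
$$
\max_{[0,t]}\io\int_0^pf_n'(z)(z-\ell)^+\dd z\dd x+\int_0^t|(p-\ell)^+|_6^2\dd\tau\le CU^2B(\ell).
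$$
For $h>0$ it follows that
$$
\int_0^tA_{\ell+h}^{1/3}\dd\tau\le\frac{CU^2}{h^2}B(\ell),\qquad\sup_{[0,t]}A_{\ell+h}\le(1+\ell+h)^{2\nu}\,\frac{CU^2}{h^2}B(\ell).
$$
The first inequality and $A_{\ell+h}\le|\Omega|$ give $B(\ell+C'U)\le B(\ell)/2$ for a suitable constant $C'$. Thus $B(\ell_0)\le C2^{-i}$ for $\ell_0=K+iC'U$ and any integer $i\ge1$. For $\ell_j=\ell_0+(1-2^{-j})U$, the two inequalities together give
$$
B(\ell_{j+1})\le C\,8^j(iU)^{\nu/3}B(\ell_j)^{7/6}.
$$
By induction, $B(\ell_j)\le8^{-6j}B(\ell_0)$ provided that $B(\ell_0)\le c(iU)^{-2\nu}$. This condition holds if $i\ge U^{1/6}$ and $i$ exceeds a fixed constant, because then $(iU)^{2\nu}\le i^{14\nu}$. Hence $p\le\ell_0+U\le CU^{7/6}$. The lower bound is symmetric, and \eqref{p1} follows.

For \eqref{p2}, put $\hat M(z)=\int_0^zM^{-1}(z')\dd z'$ and
$$
\Ecal(\tau,z)=\io\Big(\frac12|\nabla z|^2+v(\tau)\cdot\nabla z\Big)\dd x+\ipo\gamma_p\big(\hat M(z)-p^*(\tau)z\big)\dd S.
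$$
This functional is convex in $z\in X$, and $\Ecal(\tau,z)\ge c\|z\|_X^2-C$ by \eqref{en}. Equation \eqref{v2} says that its derivative at $z=m(\tau)$ is $-G[p]_t$. Therefore
$$
\Ecal(\tau,m(\tau))-\Ecal(\tau,m(\tau-h))\le-\io G[p]_t(\tau)\,(m(\tau)-m(\tau-h))\dd x.
$$
Divide by $h$, integrate over $(h,s)$ with $s\le t$, and let $h\to0$. Since $m\in C([0,T];X)$, we obtain
$$
\Ecal(s,m(s))+\mu_0\int_0^s\!\!\io G[p]_tp_t\dd x\dd\tau\le C+C\int_0^s(1+|v_t|_2)\|m\|_X\dd\tau\le CN^{1/2},
$$
where the last step uses \eqref{enp}. Moreover, $\Delta m=G[p]_t-\dive v$ with Neumann datum $\gamma_p(p^*-p)$, so that
$$
\|m\|_{2,2}^2\le C\big(1+|G[p]_t|_2^2+y+\|m\|_X^2\big).
$$
Now \eqref{p2} follows from \eqref{G2} and from $\int_0^ty\dd\tau\le CN^{1/2}$, which is a consequence of \eqref{yN}.

Finally, \eqref{p1}, \eqref{p2}, \eqref{P1}, \eqref{G1}, and \eqref{G2} show that the two hysteresis terms in $F$ are bounded in $L^2(Q_t)$ by $CN^{11/16}$. Since $|\nabla p|_3^2\le|\nabla p|_2|\nabla p|_6$, the third term is bounded in $L^2(0,t;L^{3/2})$ by $CN^{1/2}$. On the other hand, $\io\theta^{8/5}\dd x\le|\theta|_1^{22/25}|\theta|_6^{18/25}$ and $|\theta^{4/5}|_3\le C|\theta|_6^{4/5}$, so that
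$$
\|\theta^{4/5}\|_{L^2(Q_t)}\le CN^{9/50},\qquad\|\theta^{4/5}\|_{L^2(0,t;L^3)}\le CN^{2/5}.
$$
As $\frac{11}{16}+\frac9{50}<\frac9{10}=\frac12+\frac25$, we obtain \eqref{p3}.
\end{proof}

\subsection{Estimate 3}

Equation \eqref{v1} can be written as
$$
\rho_Sv_t+\Bcal v=g+\nabla p-\beta\nabla\theta+\dive P[\nas u].
$$
Applying \eqref{P2} to spatial difference quotients, as in \cite{akr}, we get $|\dive P[\nas u](t)|_2\le C(1+\int_0^t\|v\|_{2,2}\dd\tau)$. The squared $L^2$ norm of the left hand side equals $\rho_S^2|v_t|_2^2+\rho_Sy'+|\Bcal v|_2^2$. Gronwall's lemma, \eqref{en}, and \eqref{enp} therefore give
\begin{equation}\label{e31}
N(t)\le C\Big(1+\int_0^t|\nabla\theta|_2^2\dd\tau\Big).
\end{equation}
Next, test \eqref{v3} by $\theta^{4/5}$, which is admissible by \eqref{pos}, and integrate by parts in the thermal expansion term. Using \eqref{kn} and \eqref{p3}, we find
$$
\int_0^t|\nabla\theta|_2^2\dd\tau\le CN(t)^{9/10}+C\int_0^t\!\!\io\theta^{4/5}\big(|\nabla v|^2+|v||\nabla\theta|\big)\dd x\dd\tau.
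$$
The H\"older and Sobolev inequalities and \eqref{en} yield
\begin{align*}
\io\theta^{4/5}|\nabla v|^2\dd x&\le|\theta|_6^{4/5}|\nabla v|_2^{8/5}|\nabla v|_6^{2/5}\le C\|\theta\|_X^{4/5}\|v\|_{2,2}^{2/5}\,y^{4/5},\\
\io\theta^{4/5}|v||\nabla\theta|\dd x&\le|\theta|_6^{4/5}|\nabla\theta|_2|v|_2^{3/5}|v|_6^{2/5}\le C\|\theta\|_X^{9/5}\,y^{1/5}.
\end{align*}
With $Y=\int_0^ty^2\dd\tau$, inequality \eqref{e31} becomes $N\le C(N^{9/10}+N^{3/5}Y^{2/5}+N^{9/10}Y^{1/10})$. By Young's inequality,
\begin{equation}\label{crit}
N(t)\le C_2\Big(1+\int_0^ty^2\dd\tau\Big)\quad\text{for all }t\in[0,T].
\end{equation}
The product $C_1C_2$ need not be small, so \eqref{yN} and \eqref{crit} do not yet bound $N$. The next three estimates supply the missing information on $y$.

\subsection{Estimate 4}

For $L\ge1$ put $\chi_L(z)=\min\{1,(z/L-1)^+\}$ and
$$
\Phi_L(t)=\frac1L\int_{\{L<\theta<2L\}}\kappa_n(\theta)|\nabla\theta|^2\dd x+\frac12\io(1-\chi_L(\theta))H\dd x.
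$$
The first term is the mean heat flux through the isotherms between $L$ and $2L$. The second accounts for the heat produced below these isotherms.

\begin{proposition}\label{pflux}
There exist $\delta>0$ and $L_*\ge1$, independent of $n$, with the following property. If $L\ge L_*$ and $I\subset[0,T]$ is an interval of length $1/L$ on which $y\ge L^{4/5}$, then
$$
\int_I\Phi_L\dd t\ge\delta L^{4/5}|I|.
$$
\end{proposition}

The proof iterates the next lemma, by which a small flux at level $L$ forces an almost equally small flux at level $2L$ on a shorter interval.

\begin{lemma}\label{lstep}
There exists $c_*\in(0,1)$, independent of $n$, with the following property. Let $0<\epsilon\le1/2$, $\alpha>0$, and $L$ satisfy
\begin{equation}\label{small}
\alpha L^{-4/5}\le c_*\epsilon^{12},\qquad L^{-1/5}\le c_*\epsilon^8.
\end{equation}
Let $I\subset[0,T]$ be an interval with $1/2\le L|I|\le1$ and $\int_I\Phi_L\dd t\le\alpha|I|$. Then there is an interval $I'\subset I$ such that
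$$
|I'|=\frac{1-\epsilon}{2}|I|,\qquad\int_{I'}\Phi_{2L}\dd t\le(1+10\epsilon)\alpha|I'|.
$$
\end{lemma}

\begin{proof}
Write $\chi=\chi_L(\theta)$. If $c_*$ is small, then $L$ is so large that $\chi$ vanishes on half of $\Omega$. By \eqref{poi} and \eqref{kn},
\begin{equation}\label{chi}
\|\chi\|_X^2\le CL^{-6/5}\Phi_L.
\end{equation}
Define $\varphi$ on $[0,1]$ by $\varphi(0)=0$ and $\varphi'(s)=\min\{1,s/\epsilon\}^7/(1-7\epsilon/8)$. Then $\varphi(1)=1$ and
\begin{equation}\label{phi}
\varphi'\le1+2\epsilon,\qquad1-\varphi(s)\le(1+2\epsilon)(1-s),\qquad s^8/8\le\varphi(s)\le\epsilon^{-7}s^8.
\end{equation}
The function $\zeta(z)=\varphi(\chi_L(z))-\chi_{2L}(z)$ is nonnegative and supported in $[L,4L]$. Put
$$
q(t)=c_0\io\int_0^{\theta}\zeta(z)\dd z\dd x.
$$
Considering separately $\theta\le2L$ and $\theta>2L$, we see from \eqref{phi} that
\begin{equation}\label{q}
\zeta(\theta)\le\epsilon^{-7}\chi^8,\qquad cL\io\chi^9\dd x\le q\le C\epsilon^{-7}L\io\chi^9\dd x.
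\end{equation}
Since $\chi^9\le\chi^6$, inequalities \eqref{chi} and \eqref{q} imply
\begin{equation}\label{q1}
q\le C\epsilon^{-7}L^{-13/5}\Phi_L^3\quad\text{a.\,e.}
\end{equation}

We test \eqref{v3} by $\zeta(\theta)$. By \eqref{phi} and the identity $-\zeta=(1-\varphi(\chi_L))-(1-\chi_{2L})$,
$$
\io\Big(\kappa_n(\theta)\zeta'(\theta)|\nabla\theta|^2-\frac12H\zeta(\theta)\Big)\dd x\le(1+2\epsilon)\Phi_L-\Phi_{2L}.
$$
Hence \eqref{low} and $\theta^*\ge0$ give
$$
\Phi_{2L}\le q'+(1+2\epsilon)\Phi_L+C\epsilon^{-7}\Big(L^2\io\chi^8\dd x+L\ipo\chi^2\dd S\Big).
$$
We use $\io\chi^8\dd x\le(\io\chi^9\dd x)^{2/3}|\chi|_6^2$, the trace inequality, \eqref{chi}, and \eqref{q}, and arrive at
\begin{equation}\label{q2}
\Phi_{2L}\le q'+\Big[1+2\epsilon+C\epsilon^{-7}\big((L^{1/5}q)^{2/3}+L^{-1/5}\big)\Big]\Phi_L.
\end{equation}

Let $t_0$ be the left endpoint of $I$. Choose $t_1\in I$ with $t_1\ge t_0+(1-\epsilon)|I|$ at which \eqref{q1} holds and $\Phi_L(t_1)\le\alpha/\epsilon$. For small $c_*$, condition \eqref{small} gives
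$$
q(t_1)\le C\epsilon^{-10}(\alpha L^{-4/5})^2\,\frac\alpha L\le\epsilon\alpha|I|.
$$
Wherever $q\le4\alpha|I|$, we have $L^{1/5}q\le4c_*\epsilon^{12}$, so the square bracket in \eqref{q2} is at most $1+3\epsilon$ for small $c_*$. If $t\in[t_0,t_1]$ and $q\le4\alpha|I|$ on $[t,t_1]$, integration of \eqref{q2} therefore yields
$$
q(t)+\int_t^{t_1}\Phi_{2L}\dd\tau\le(1+4\epsilon)\alpha|I|\le3\alpha|I|.
$$
As $q$ is continuous, this inequality extends to all $t\in[t_0,t_1]$. On one of the two halves of $[t_0,t_0+(1-\epsilon)|I|]$, the mean value of $\Phi_{2L}$ is thus at most $\frac{1+4\epsilon}{1-\epsilon}\alpha\le(1+10\epsilon)\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pflux}]
Put $\epsilon_j=\frac1{40}(j+1)^{-2}$ for $j\ge0$. Then $\prod_j(1+10\epsilon_j)\le2$ and $\prod_j(1-\epsilon_j)\ge1/2$. Choose $\delta\in(0,1/4)$ and $L_*$ such that
$$
2\delta\,2^{-4j/5}\le c_*\epsilon_j^{12},\qquad(2^jL_*)^{-1/5}\le c_*\epsilon_j^8\qquad\text{for all }j\ge0.
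$$
Suppose that the assertion fails for some $L$ and $I$. Starting from $\alpha=\delta L^{4/5}$, apply Lemma~\ref{lstep} successively at the levels $2^jL$ with $\epsilon=\epsilon_j$. We obtain intervals $I_j\subset I$ with $1/2\le2^jL|I_j|\le1$ and
$$
\frac1{|I_j|}\int_{I_j}\Phi_{2^jL}\dd t\le2\delta L^{4/5}\qquad\text{for all }j.
$$
For fixed $n$ we have $H\in C([0,T];L^1(\Omega))$, so the functions $H(t)$ are uniformly integrable. Also $|\{\theta(t)>2^jL\}|\le C2^{-j}$ by \eqref{en}. Hence $\io\chi_{2^jL}(\theta)H\dd x\to0$ uniformly in $t$ as $j\to\infty$. The lower limit of the above mean values is therefore at least $\frac12\inf_Iy\ge\frac12L^{4/5}$. This contradicts $\delta<1/4$.
\end{proof}

\subsection{Estimate 5}

For $\lambda\ge1$ and an interval $J=[s,t]\subset[0,T]$, define
$$
\Psi_\lambda=\io\Big(\frac{H}{\lambda+\theta^{4/5}}+\frac{\theta^{-1/5}\kappa_n(\theta)|\nabla\theta|^2}{(\lambda+\theta^{4/5})^2}\Big)\dd x,\qquad E(J)=c_0\big(|\theta(t)|_1-|\theta(s)|_1\big).
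$$
Thus $E(J)$ is the increase of thermal energy during $J$.

\begin{proposition}\label{pent}
Let $\lambda_0\ge1$ and $\lambda(\tau)=\lambda_0+(\tau-s)^{-25/26}$. Then
\begin{equation}\label{ent}
E(J)\ge\frac12\int_J\lambda\Psi_\lambda\dd\tau-C_3\big(\lambda_0|J|+|J|^{1/26}\big),
\end{equation}
with $C_3$ independent of $n$, $J$, and $\lambda_0$.
\end{proposition}

\begin{proof}
Put
$$
W(\lambda,\theta)=\int_0^\theta\frac{\lambda\dd z}{\lambda+z^{4/5}},\qquad w=\frac{\theta}{\lambda+\theta^{4/5}}.
$$
Test \eqref{v3} by $\lambda/(\lambda+\theta^{4/5})$ for $\tau\in(s,t)$, and drop the nonnegative terms containing $F$ and $\theta^*$. This gives
\begin{equation}\label{W}
c_0\frac{\dd}{\dd\tau}\io W\dd x\ge\frac45\lambda\Psi_\lambda+\beta\lambda\io v\cdot\nabla w\dd x-\lambda\ipo\gamma_\theta w\dd S+c_0\lambda'\io\partial_\lambda W\dd x.
\end{equation}
We have $0\le w\le\theta$ and $|\nabla w|\le|\nabla\theta|/(\lambda+\theta^{4/5})$. Hence $\|w\|_X^2\le C(1+\Psi_\lambda)$ by \eqref{en} and \eqref{kn}. The second and third terms on the right of \eqref{W} are bounded in modulus by $C\lambda\|w\|_X$.

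For the last term, observe that the derivative of $z^{9/5}(\lambda+z^{4/5})^{-2}$ is at least $\frac15z^{4/5}(\lambda+z^{4/5})^{-2}$. Therefore
$$
0\le\partial_\lambda W=\int_0^\theta\frac{z^{4/5}\dd z}{(\lambda+z^{4/5})^2}\le\frac{5\,\theta^{9/5}}{(\lambda+\theta^{4/5})^2}\le5\lambda^{-26/25}\theta^{21/25}w^{24/25}.
$$
Since $|\lambda'|\le\lambda^{51/25}$, H\"older's inequality gives
$$
|\lambda'|\io\partial_\lambda W\dd x\le5\lambda|\theta|_1^{21/25}|w|_6^{24/25}\le C\lambda(1+\|w\|_X).
$$
By Young's inequality, the right hand side of \eqref{W} is at least $\frac12\lambda\Psi_\lambda-C\lambda$. We integrate over $(s',t)$ and let $s'\searrow s$. At time $t$ we use $W\le\theta$. At the other end, $\io W(\lambda(s'),\theta(s'))\dd x\to|\theta(s)|_1$, because $\lambda(s')\to\infty$, $W$ is $1$-Lipschitz in $\theta$, and $\theta\in C([0,T];L^1(\Omega))$. This proves \eqref{ent}.
\end{proof}

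The choice $\lambda_0=1$ shows that
\begin{equation}\label{mono}
E(J)\ge-C|J|^{1/26}\quad\text{for every interval }J\subset[0,T].
\end{equation}

\subsection{Estimate 6}

Given $A>0$, we call a compact interval $J\subset[0,T]$ an \emph{$A$-burst} if $|J|\min_Jy\ge A$.

\begin{proposition}\label{pcount}
For every $A>0$ there is a number $d_A$, independent of $n$, such that every family of $A$-bursts with disjoint interiors has at most $d_A$ members.
\end{proposition}

\begin{proof}
Let $J$ be an $A$-burst, $J'$ its right half, and $i\ge1$ an integer to be fixed below. Put
$$
L_j=2^{-j}(A/|J|)^{5/4}\quad(j=1,\dots,i),\qquad\lambda_0=\tfrac12L_i^{4/5}=2^{-1-4i/5}A/|J|.
$$
There is $\tau_0>0$, depending only on $A$, $i$, and $L_*$, such that $|J|\le\tau_0$ implies
$$
\lambda_0\ge1,\qquad L_i\ge L_*,\qquad L_i|J'|\ge1,\qquad|J'|^{-25/26}\le\lambda_0.
$$
Assume that $|J|\le\tau_0$. On $J'$, the function $\lambda$ of Proposition~\ref{pent} satisfies $\lambda_0\le\lambda\le L_i^{4/5}$. We claim that
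\begin{equation}\label{sum}
\Psi_\lambda\ge c_1\sum_{j=1}^iL_j^{-4/5}\Phi_{L_j}\quad\text{a.\,e. on }J'
\end{equation}
with an absolute constant $c_1$. Indeed, the sets $\{L_j<\theta<2L_j\}$ are disjoint, and on each of them $\theta^{-1/5}(\lambda+\theta^{4/5})^{-2}\ge cL_j^{-9/5}$. For the terms containing $H$, summation of a geometric series gives
$$
\sum_{j=1}^iL_j^{-4/5}(1-\chi_{L_j}(\theta))\le\sum_{j\le i,\ 2L_j>\theta}L_j^{-4/5}\le\frac{C}{\lambda+\theta^{4/5}}.
$$
This proves \eqref{sum}.

For each $j$ we have $y\ge L_j^{4/5}$ on $J$, and at least half of $J'$ can be covered by non-overlapping subintervals of length $1/L_j$. By Proposition~\ref{pflux}, $\int_{J'}L_j^{-4/5}\Phi_{L_j}\dd t\ge\delta|J|/4$. Inserting this and \eqref{sum} into \eqref{ent}, we obtain
$$
E(J)\ge\Big(\frac{c_1\delta i}{8}-C_3\Big)\lambda_0|J|-C_3|J|^{1/26}.
$$
Fix $i$ so large that the expression in parentheses is at least $1$. With $e_A=2^{-1-4i/5}A$, we have shown that
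\begin{equation}\label{gain}
E(J)\ge e_A-C_3|J|^{1/26}\quad\text{for every $A$-burst with }|J|\le\tau_0.
\end{equation}

Now consider $d$ bursts with disjoint interiors. At most $T/\tau_0$ of them are longer than $\tau_0$. Their endpoints divide $[0,T]$ into at most $2d+1$ intervals. We apply \eqref{gain} to the short bursts and \eqref{mono} to all other intervals, and add the results. By \eqref{en} and H\"older's inequality,
$$
C\ge E([0,T])\ge(d-T/\tau_0)\,e_A-C(2d+1)^{25/26}T^{1/26}.
$$
This bounds $d$ independently of $n$.
\end{proof}

\subsection{Estimate 7}

Fix $A=1/(4C_1C_2)$, with $C_1,C_2$ from \eqref{yN} and \eqref{crit}. Set $t_0=0$. If $t_j<T$, let $t_{j+1}$ be the first time $t$ such that $[t_j,t]$ contains an $A$-burst, or $t_{j+1}=T$ if there is no such time. Since $y$ is continuous, we have $t_{j+1}>t_j$, and $|J|\min_Jy\le A$ for every compact interval $J\subset[t_j,t_{j+1}]$. By Proposition~\ref{pcount}, the construction reaches $T$ in at most $d_A+1$ steps.

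For $z>0$, every component of the open set $O_z=\{t\in(t_j,t_{j+1}):y(t)>z\}$ has length at most $A/z$. Its left endpoint is either $t_j$, in which case $z\le y(t_j)$, or a point at which $y=z$. By Banach's indicatrix formula, the number of points of the latter kind has integral $\int_{t_j}^{t_{j+1}}|y'|\dd t$ with respect to $z$. Hence, by \eqref{yN},
$$
\int_{t_j}^{t_{j+1}}y^2\dd t=\int_0^\infty2z|O_z|\dd z\le2A\Big(y(t_j)+\int_{t_j}^{t_{j+1}}|y'|\dd t\Big)\le\frac{N(t_{j+1})}{2C_2}.
$$
Inserting this into \eqref{crit}, we get
$$
N(t_{j+1})\le2C_2\Big(1+\int_0^{t_j}y^2\dd t\Big)\le2C_2(1+C_1)N(t_j).
$$
Since $N(0)\le C$, we conclude that
\begin{equation}\label{main}
N(T)\le C.
\end{equation}

By Lemma~\ref{lp}, $p$ is now bounded in $L^\infty(Q_T)$, and $m$ in $L^\infty(0,T;X)\cap L^2(0,T;W^{2,2}(\Omega))$. In particular $f_n'(p)\ge c$, so \eqref{G2} and \eqref{p2} bound $p_t$ in $L^2(Q_T)$. It follows that \eqref{R} holds uniformly in $n$.

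Finally, test \eqref{v3} by $w_R=\Kcal_n(\min\{\theta,R\})$ for $R\ge1$. The functions $\Kcal_n$ are locally bounded uniformly in $n$. Thus the initial and boundary terms are bounded from above by $C$, and \eqref{poi} gives $\|w_R\|_X\le C(1+|\nabla w_R|_2)$. We obtain
$$
\int_0^T|\nabla w_R|_2^2\dd t\le C+C\int_0^T|\Rcal|_{3/2}\,(1+|\nabla w_R|_2)\dd t.
$$
We apply Young's inequality, let $R\to\infty$, and use \eqref{v3} to get
\begin{equation}\label{flux}
\|\Kcal_n(\theta)\|_{L^2(0,T;X)}+\|\theta_t\|_{L^2(0,T;X^*)}\le C.
\end{equation}

\subsection{Passage to the limit as $n\to\infty$}\label{lim}

For large $n$ we have $|p_n|\le n$, so $f_n$ may be replaced by $f$ in \eqref{v2}. Along a subsequence, $(u_n,p_n,\theta_n)$ converges weakly or weakly-star to some $(u,p,\theta)$ in all the spaces in which bounds were obtained above. The limit satisfies \eqref{ini}, \eqref{pos}, and \eqref{en}. By the Aubin--Lions lemma,
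$$
(u_n)_t\to u_t\ \text{ in }L^2(0,T;X_0),\qquad M(p_n)\to M(p)\ \text{ in }L^2(0,T;X),\qquad\theta_n\to\theta\ \text{ in }L^2(Q_T),
$$
and we may assume that $p_n$ and $\theta_n$ converge almost everywhere. Hence $H_n$, $\mu(p_n)|\nabla p_n|^2$, and $\theta_n\dive(u_n)_t$ converge in $L^1(Q_T)$ to the corresponding expressions for the limit.

Since $p_n(0)=p(0)$, we have $\max_t|p_n-p|^2\le2\int_0^T|p_n-p||(p_n-p)_t|\dd t$. Thus $p_n\to p$ in $L^2(\Omega;C[0,T])$. By Propositions~\ref{pP} and~\ref{pG}, the functions $P[\nas u_n]$ and $G[p_n]$ converge in $L^2(Q_T)$, and $V_P[\nas u_n]$ and $V_G[p_n]$ converge in $L^1(Q_T)$, to the values of these operators at the limit. In particular, $G[p_n]_t\to G[p]_t$ weakly in $L^2(Q_T)$. As in \cite{akr}, the identities in \eqref{P1} and \eqref{G1} now show that
$$
\|D_P[\nas u_n]_t\|_*\to\|D_P[\nas u]_t\|_*,\qquad|D_G[p_n]_t|\to|D_G[p]_t|
$$
in the sense of distributions. Being bounded in $L^2(0,T;L^{3/2}(\Omega))$, the sequence $\Rcal_n$ converges weakly in this space to $\Rcal$.

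By \eqref{kn} and \eqref{flux}, $\Kcal_n(\theta_n)\to\int_0^\theta\kappa(z)\dd z$ almost everywhere and weakly in $L^2(0,T;X)$. The gradient of this limit is $\kappa(\theta)\nabla\theta$, as one sees by truncation. We can therefore pass to the limit in \eqref{v1}--\eqref{v3}.

It remains to show that $\theta\in L^z(Q_T)$ for $z=5+3k$. The functions $\theta$, $\nabla u_t$, and $\nabla p$ belong to $L^\infty(0,T;L^2)\cap L^2(0,T;L^6)\subset L^{10/3}(Q_T)$, so $\Rcal\in L^{5/3}(Q_T)$. Put $r=2z/5$ and $\theta_R=\min\{\theta,R\}$, and test the limit equation \eqref{v3} by $\theta_R^r$. Hypothesis~\ref{h1}\,(ii) and \eqref{poi} give
$$
\max_{[0,T]}\io\theta_R^{r+1}\dd x+\int_0^T\big\|\theta_R^{(r+1+k)/2}\big\|_X^2\dd t\le C\big(1+\|\theta_R\|_{L^z(Q_T)}^r\big).
$$
Since $z=\frac23(r+1)+(r+1+k)$, the H\"older and Sobolev inequalities yield
$$
\|\theta_R\|_{L^z(Q_T)}^z\le\int_0^T\Big(\io\theta_R^{r+1}\dd x\Big)^{2/3}\big|\theta_R^{(r+1+k)/2}\big|_6^2\dd t\le C\big(1+\|\theta_R\|_{L^z(Q_T)}^{2z/3}\big).
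$$
Thus $\theta_R$ is bounded in $L^z(Q_T)$ independently of $R$. Letting $R\to\infty$ finishes the proof of Theorem~\ref{t1}.\qed

\begin{thebibliography}{99}

\bibitem{ak} B.~Albers, P.~Krej\v c\'{\i}: Unsaturated porous media flow with thermomechanical interaction. \emph{Math. Methods Appl. Sci.} 39 (2016), 2220--2238.

\bibitem{akr} B.~Albers (Detmann), P.~Krej\v c\'{\i}, E.~Rocca: Solvability of an unsaturated porous media flow problem with thermomechanical interaction. \emph{SIAM J. Math. Anal.} 48 (2016), 4175--4201; arXiv:1601.02435.

\bibitem{bre} H.~Brezis: Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations. In: \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 101--156.

\bibitem{daf} C.\,M.~Dafermos: Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity. \emph{SIAM J. Math. Anal.} 13 (1982), 397--408.

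\bibitem{dam} A.~Damlamian: Some results on the multi-phase Stefan problem. \emph{Comm. Partial Differential Equations} 2 (1977), 1017--1044.

\bibitem{fpr} E.~Feireisl, H.~Petzeltov\'a, E.~Rocca: Existence of solutions to a phase transition model with microscopic movements. \emph{Math. Methods Appl. Sci.} 32 (2009), 1345--1369.

\bibitem{gk} C.~Gavioli, P.~Krej\v c\'{\i}: Phase transitions in porous media. arXiv:2111.04562.

\bibitem{book} P.~Krej\v c\'{\i}: \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}. Gakk\=otosho, Tokyo, 1996.

\bibitem{krs} P.~Krej\v c\'{\i}, E.~Rocca, J.~Sprekels: Unsaturated deformable porous media flow with phase transition. arXiv:1703.08021.

\bibitem{pz} I.~Paw\l ow, W.\,M.~Zaj\c aczkowski: Global regular solutions to a Kelvin--Voigt type thermoviscoelastic system. \emph{SIAM J. Math. Anal.} 45 (2013), 1997--2045.

\bibitem{rr} E.~Rocca, R.~Rossi: ``Entropic'' solutions to a thermodynamically consistent PDE system for phase transitions and damage. \emph{SIAM J. Math. Anal.} 47 (2015), 2519--2586.

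\bibitem{rou1} T.~Roub\'{\i}\v cek: Thermo-visco-elasticity at small strains with $L^1$-data. \emph{Quart. Appl. Math.} 67 (2009), 47--71.

\bibitem{rou2} T.~Roub\'{\i}\v cek: Nonlinearly coupled thermo-visco-elasticity. \emph{NoDEA Nonlinear Differential Equations Appl.} 20 (2013), 1243--1275.

\bibitem{str} M.~Struwe: On the evolution of harmonic mappings of Riemannian surfaces. \emph{Comment. Math. Helv.} 60 (1985), 558--581.

\bibitem{win} M.~Winkler: Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity. arXiv:2602.05964.

\end{thebibliography}

\end{document}
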